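\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Gfull}{G_{\mathrm{full}}}

\title[Partial automorphisms without types]{A short proof of the definability
of groups of partial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C40; Secondary 03C50}

\begin{document}

\begin{abstract}
  Kamensky proved that if a definable set \(\Q\) is internal to a definable set
  \(\Cc\), then the automorphisms preserving the internality datum and any chosen
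  part of the structure form an intersection of definable groups. His theorem also
  says which groups arise, when the datum is immaterial, and that a small
  automorphism group forces internality. We give a short, self-contained proof of
  all its parts.

  The group is defined by a formula that is verified directly, with no analysis of
  its orbits. Internality is obtained from one diagonal back-and-forth argument.
  The only tools are compactness and the basic properties of saturated models. An
  example shows that the independence of the datum needs a compatibility
  hypothesis, which is implicit in the original statement.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The solutions of a linear differential or difference equation form a finite
dimensional vector space \(\Q\) over a field of constants \(\Cc\). Each basis
identifies \(\Q\) with a power of \(\Cc\), and each element of the Galois group is a
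change of basis. In model theory, a definable set \(\Q\) with a definable family
\(\X\) of such coordinate systems is called \emph{internal} to \(\Cc\). For
difference equations, the Galois group is required to preserve only the polynomial
relations. This led Kamensky~\cite{K} to study the automorphisms that preserve an
arbitrary collection \(\Delta\) of definable sets.

His main theorem, \cite[Theorem~19]{K}, has three parts. The first says that these
automorphisms form an \(\omega\)-group \(G_\Delta\), uniformly in all models, and
that every \(\omega\)-group acting faithfully on \(\Q\) arises in this way. The
second says that \(G_\Delta\) is independent of the internality datum. The third
deduces internality from a bound on the number of automorphisms in a saturated
model. In the last two, \(\Cc\) is stably embedded.

This note gives a simpler proof of that theorem. There are two simplifications.

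The first concerns the construction of the group. The usual route is to determine
its orbits on \(\X\), as types of a suitable kind, and to recover the group from
them. In~\cite{K} this takes a normalisation of the datum, several auxiliary
families of maps, and a translation of \(\Delta\) into a new collection
\(\Delta^*\). But the orbits are not needed. All the automorphisms lie in one
definable family of permutations of \(\Q\), and it is a first order condition on a
member of this family that it preserves a given formula.

The second concerns the passage from few automorphisms to internality. The proof
in~\cite{K} relies on the theorem that elementary maps over a stably embedded set
extend to automorphisms, and on the resulting description of definable closure by
fixed points. It then either builds a binary tree of automorphisms, or glues
definable functions into a surjection onto \(\Q\). We ask instead whether a map of
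the form
\begin{equation*}
  q\mapsto(\phi_1(q,a,\Cc),\dots,\phi_n(q,a,\Cc))
\end{equation*}
is injective. If so, it is already a coordinate system. If not, then at every stage
of a back-and-forth construction two points of \(\Q\) are interchangeable, and one
can diagonalise against a list of automorphisms. The whole argument is a single
recursion, of the kind otherwise needed for the extension theorem alone.

Two points in the original statement have to be made precise. Part~(2) is false for
completely arbitrary data (example~\ref{xpl:depends}). We prove it for data
\emph{for} the group, in the sense of~\cite[Definition~2]{K}. This is also the
setting of~\cite[Proposition~14]{K}, from which part~(2) is deduced there, and we
reprove that proposition as well. For the group preserving the full structure, we
prove independence with no restriction on the datum. In part~(3) the hypothesis
concerns a single model, so the conclusion is about the theory of that model.

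The group is constructed in section~\ref{ssc:group}. The diagonal argument is in
section~\ref{ssc:few}, and the role of the datum is discussed in
section~\ref{ssc:datum}. The results are collected in theorem~\ref{thm:main}. An
appendix explains why the existence of saturated models need not be assumed. We do
not treat the opposite groupoid or the applications to generic automorphisms
in~\cite{K}, where the description of the orbits has further uses.

\subsection{History}
Binding groups are due to Zil$'$ber~\cite{Z}, and their link with differential
Galois theory to Poizat~\cite{P}. Hrushovski constructed them, for the full
structure, in a saturated model of an arbitrary theory~\cite[Appendix~B]{H1}. Later
versions include~\cite[Proposition~2.5]{H2}, \cite[\S3]{HM} and, for totally
transcendental theories, \cite[\S7]{Me}. These three work with the type of a
coordinate system over \(\Cc\). Arbitrary \(\Delta\) and arbitrary models were
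introduced in~\cite{K}. An analogue for quantifier free types in difference fields
is in~\cite{KM}.

The ingredients of our proof of part~(1) are known, and our contribution there is
only to show that they suffice. Formula~\eqref{eq:group} below is that
of~\cite[Claim~8]{K}. It is anticipated informally at the start
of~\cite[\S2]{K}, but is proved through the description of the orbits. That a
change of coordinates can be required, by a formula, to preserve finitely many
relations is used by Haykazyan and Moosa~\cite[\S3]{HM}. The same observation
underlies Kamensky's construction of the group as an end in a category of
ind-definable sets~\cite{K2}, which does not go through orbits either. The proof of
proposition~\ref{prp:converse} follows that of~\cite[Proposition~16]{K}.

The only earlier proof of part~(3) known to us is~\cite[Proposition~15]{K}; a
variant is stated in~\cite[Remark~1.2]{H2}. The tree used in~\cite{K} gives
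\(2^\kappa\) automorphisms in a model of size \(\kappa\). We obtain more than
\(\kappa\), which is what the theorem requires. Dichotomies of this kind go back to
Chang~\cite{Ch}, Makkai~\cite{Ma}, Kueker~\cite{Ku} and Reyes~\cite{R}.
Lemma~\ref{lem:extend} is a form of the standard back-and-forth step over a stably
embedded set, for which see Chatzidakis and Hrushovski~\cite[Appendix]{CH}. None of
these results is assumed below.

\subsection{Notation and conventions}\label{ssc:notation}
The theory \(T\) is many-sorted and possibly incomplete. Finite products of sorts
count as sorts, and we pass to \(T^{eq}\) when a quotient is needed.
\emph{Definable} means definable without parameters. All sorts, and the definable
sets called \(\Q\), \(\X\) and \(\Cc\), are non-empty in every model. The
\emph{canonical family} of a definable family of sets or maps is the quotient of its
parameter set by equality of fibres. We identify its points with the fibres. The
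sets in \(\Cc^{eq}\) are the definable quotients of definable subsets of powers of
\(\Cc\).

Let \(\phi(u,z)\) be a formula, where \(z\) is a non-empty tuple of (possibly dummy)
variables ranging over \(\Cc\). We write \(\phi(a,\Cc)\) for the set of tuples \(c\)
from \(\Cc\) satisfying \(\phi(a,c)\). An equation \(\phi(u,\Cc)=\psi(w,\Cc)\) is
then a formula in \(u\) and \(w\). As in~\cite{K}, \(\Cc\) is \emph{stably embedded}
if for each \(\phi\) there is a \(\psi\), with \(w\) ranging over a power of
\(\Cc\), such that
\begin{equation}\label{eq:SE}
  T\models\forall u\,\exists w\ \ \phi(u,\Cc)=\psi(w,\Cc).
\end{equation}

An \emph{\(\omega\)-group} is the intersection of a downward directed family of
definable subgroups of a definable group. (The definition in~\cite{K} speaks of a
chain, but the family exhibited by the theorem there is a directed one. In a
countable language the two notions agree.) An action of an \(\omega\)-group is given
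by one formula, and properties such as faithfulness are required in every model. If
two \(\omega\)-groups act faithfully on \(\Q\) and induce the same permutations in
every model, then \(\forall q\,(uq=vq)\) defines an isomorphism \(u\mapsto v\)
between them, and we regard them as the same group.

\section{Internality and groups of automorphisms}\label{sec:main}
It may help to keep in mind a vector space \(\Q\) over a field \(\Cc\), with \(\X\)
the set of its bases. A linear automorphism is known once we know where it sends one
basis, and the preservation of any further relation is a first order condition on
the two bases. The general construction uses nothing more.

\subsection{Partial automorphisms}\label{ssc:group}
\begin{definition}\label{dfn:int}
  \mbox{}
  \begin{enumerate}
    \item
      An \emph{internality datum} for \(\Q\) over \(\Cc\) is a definable set \(\X\)
      with a definable map \(f\) from \(\Q\times\X\) to a set in \(\Cc^{eq}\), such
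      that the maps \(f_x=f(-,x)\) are injective and pairwise distinct. If there is
      one, \(\Q\) is \emph{internal} to \(\Cc\).
    \item
      An \emph{automorphism} of \((\X,f)\) in a model \(M\) is a pair
      \(\tau=(\tau_\Q,\tau_\X)\) of permutations of \(\Q(M)\) and \(\X(M)\) with
      \(f(\tau q,\tau x)=f(q,x)\) for all \(q,x\).
    \item
      Let \(\Delta\) be a collection of definable sets
      \(\phi(\bar q,\bar x,\bar e)\), where \(\bar q\) ranges over \(\Q\),
      \(\bar x\) over \(\X\), and \(\bar e\) over any further sets, which are to be
      held fixed. We say that \(\tau\) \emph{preserves} \(\Delta\) if
      \(\phi(\tau\bar q,\tau\bar x,\bar e)\leftrightarrow\phi(\bar q,\bar x,\bar e)\)
      holds identically in \(M\) for each \(\phi\in\Delta\).
  \end{enumerate}
\end{definition}
Here \(\Q\), \(\X\) and the fixed sets are treated as separate sorts, even if they
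overlap as definable sets. The condition on an automorphism can be written as
\begin{equation}\label{eq:basic}
  f_{\tau x}\circ\tau_\Q=f_x\qquad\text{for all }x\in\X(M).
\end{equation}
Since the \(f_x\) are distinct, \(\tau_\Q\) determines \(\tau_\X\), and we identify
\(\tau\) with \(\tau_\Q\). Since they are injective,
\(\tau=f_{\tau x}^{-1}\circ f_x\) for any one \(x\). In particular, the
automorphisms act freely on \(\X(M)\).

\subsubsection{The definition of the group}
\begin{prop}\label{prp:group}
  Let \((\X,f)\) be an internality datum, and \(\Delta\) any collection as above.
  There is an \(\omega\)-group \(G_\Delta\), acting definably on \(\Q\) and \(\X\),
  such that for every model \(M\) this action identifies \(G_\Delta(M)\) with the
  group of automorphisms of \((\X,f)\) preserving \(\Delta\). For finite
  \(\Delta_0\subseteq\Delta\) the group \(G_{\Delta_0}\) is definable, and
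  \(G_\Delta\) is the intersection of these groups.
\end{prop}
\begin{proof}
  Let \(F\) be the canonical family of the permutations \(f_y^{-1}\circ f_x\) of
  \(\Q\), for \(x,y\in\X\) such that \(f_x\) and \(f_y\) have the same image. Let
  \(G_\emptyset\) be the set of \(u\in F\) satisfying
  \begin{equation}\label{eq:group}
    \forall x\,\exists y\,(f_y\circ u=f_x)\ \land\
    \forall y\,\exists x\,(f_y\circ u=f_x).
  \end{equation}
  By~\eqref{eq:basic}, every automorphism in \(M\) belongs to \(G_\emptyset(M)\).
  Conversely, let \(u\in G_\emptyset(M)\). As \(u\) is bijective and the \(f_x\) are
  distinct, the relation \(f_y\circ u=f_x\) is the graph of a permutation
  \(x\mapsto y\) of \(\X(M)\), and together with \(u\) this permutation
  satisfies~\eqref{eq:basic}.

  So \(G_\emptyset(M)\) is the group of all automorphisms of \((\X,f)\). Its action
  on \(\Q\) is evaluation, its action on \(\X\) is given by \(f_y\circ u=f_x\), and
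  its group law is composition. All three are definable. The subgroup preserving
  \(\phi\) is therefore defined by
  \begin{equation*}
    \forall\bar q,\bar x,\bar e\
    (\phi(u\bar q,u\bar x,\bar e)\leftrightarrow\phi(\bar q,\bar x,\bar e)).
  \end{equation*}
  Intersecting over \(\phi\in\Delta_0\), or \(\phi\in\Delta\), gives the result.
\end{proof}

\subsubsection{The groups that occur}
\begin{prop}\label{prp:converse}
  Let \(\Q\) be internal to \(\Cc\). Every \(\omega\)-group \(G\) acting faithfully
  on \(\Q\) equals \(G_\Delta\) for some internality datum and some \(\Delta\).
\end{prop}
\begin{proof}
  Write \(G=\bigcap G_i\). For \(g,h\in G\), the formula for the action defines maps
  \(\alpha_g,\alpha_h,\alpha_{gh}:\Q\to\Q\), with
  \(\alpha_g\circ\alpha_h=\alpha_{gh}\), and with \(\alpha_g\) the identity exactly
  when \(g=1\). This is a first order property of \((g,h)\), so by compactness it
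  holds on some member \(G_0\) of the family. Thus \(G_0\) acts faithfully on
  \(\Q\). We keep only the \(G_i\) contained in \(G_0\).

  Given a datum \((\X,f)\), let \(\X'\) be the canonical family of the maps
  \(f_x\circ g\), for \(x\in\X\) and \(g\in G_0\). With evaluation, it is an
  internality datum, and \(G_0\) acts on it by automorphisms, via
  \(gk=k\circ g^{-1}\) for \(k\in\X'\). Let \(\Delta\) consist of the graphs of the
  quotient maps \(\X'\to\X'/G_i\), the quotients being held fixed. Clearly
  \(G\subseteq G_\Delta\).

  Conversely, let \(\tau\in G_\Delta(M)\) and \(k\in\X'(M)\). For each \(i\) there
  is \(g_i\in G_i(M)\) with \(\tau k=g_ik\). By freeness, \(\tau\) and \(g_i\) agree
  on \(\Q(M)\). As \(G_0\) acts faithfully, the \(g_i\) are all equal, so
  \(\tau\in G(M)\).
\end{proof}

\subsection{Internality from few automorphisms}\label{ssc:few}
Throughout this subsection, \(\Cc\) is stably embedded.

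\subsubsection{Separating formulas}
\begin{definition}
  A finite set \(\Phi\) of formulas \(\phi(y,u,z)\) \emph{separates} \(\Q\) in \(M\)
  if, for some finite tuple \(a\) from \(M\), the map
  \begin{equation}\label{eq:sep}
    q\mapsto(\phi(q,a,\Cc))_{\phi\in\Phi}
  \end{equation}
  is injective on \(\Q(M)\).
\end{definition}
This property is expressed by a sentence, and it persists when \(\Phi\) is enlarged.

\begin{lemma}\label{lem:sep}
  If \(\Phi\) separates \(\Q\) in every model of \(T\), then \(\Q\) is internal to
  \(\Cc\).
\end{lemma}
\begin{proof}
  For \(\phi\in\Phi\), take \(\psi\) as in~\eqref{eq:SE}. Each set
  \(\phi(q,a,\Cc)\) is a point of the canonical family of \(\psi\), which is a set
  in \(\Cc^{eq}\). So~\eqref{eq:sep} is a definable family of maps from \(\Q\) to a
  set in \(\Cc^{eq}\), with parameter \(a\). Let \(\X\) be the canonical family of
  the injective ones.
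\end{proof}

\subsubsection{The diagonal argument}
Let \(\kappa\) be an infinite cardinal, and \(M\) a \(\kappa\)-saturated model. A
tuple is \emph{short} if its length is less than \(\kappa\). For tuples \(a,a'\) of
the same length and sorts, write \(a\equiv a'\) if
\begin{equation*}
  \phi(a,\Cc)=\phi(a',\Cc)\qquad\text{for all }\phi.
\end{equation*}
This equivalence relation is equality of types over \(\Cc(M)\). Written in this way,
it is a set of formulas in \(a\) and \(a'\) with no other parameters, so saturation
applies to it however large \(\Cc(M)\) is.

\begin{lemma}\label{lem:extend}
  If \(a\equiv a'\) are short and \(b\in M\), then \(ab\equiv a'b'\) for some
  \(b'\in M\).
\end{lemma}
\begin{proof}
  By saturation, it is enough to satisfy finitely many of the conditions
  \(\phi_i(a',y,\Cc)=\phi_i(a,b,\Cc)\) on \(y\). By~\eqref{eq:SE}, write
  \(\phi_i(a,b,\Cc)=\psi_i(c_i,\Cc)\) with \(c_i\) from \(\Cc(M)\). The formula
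  \begin{equation*}
    \exists y\ \bigwedge\nolimits_i\ \phi_i(u,y,\Cc)=\psi_i(c_i,\Cc)
  \end{equation*}
  has its parameters in \(\Cc(M)\) and holds of \(a\). Hence it holds of \(a'\).
\end{proof}

\begin{prop}\label{prp:diagonal}
  Let \(M\) be \(\kappa\)-saturated, with at most \(\kappa\) elements. If the
  automorphisms of \(M\) fixing \(\Cc(M)\) pointwise induce at most \(\kappa\)
  permutations of \(\Q(M)\), then some finite \(\Phi\) separates \(\Q\) in \(M\).
\end{prop}
\begin{proof}
  Suppose not. Then for every short \(a\), the conditions \(y,y'\in\Q\),
  \(y\ne y'\) and \(ay\equiv ay'\) are finitely satisfiable. By saturation,
  \begin{equation}\label{eq:twins}
    \text{there are distinct }q,q'\in\Q(M)\text{ with }aq\equiv aq'.
  \end{equation}

  List the elements of \(M\) as \((m_\alpha)_{\alpha<\kappa}\), and the induced
  permutations as \((g_\alpha)_{\alpha<\kappa}\), allowing repetitions. Starting
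  from empty tuples, we build \(a\equiv a'\) in \(\kappa\) steps, taking unions at
  limits. Each step appends three entries to both tuples, so they are short at every
  step. Step \(\alpha\) consists of the following moves.
  \begin{enumerate}[(i)]
    \item Append \(m_\alpha\) to \(a\), and extend \(a'\) by
      lemma~\ref{lem:extend}.
    \item Append \(m_\alpha\) to \(a'\), and extend \(a\) by
      lemma~\ref{lem:extend}.
    \item Take \(q,q'\) as in~\eqref{eq:twins}, and by lemma~\ref{lem:extend} take
      \(r\) with \(aq\equiv a'r\). Then also \(aq'\equiv a'r\). At least one of
      \(q,q'\) is not sent to \(r\) by \(g_\alpha\). Append that one to \(a\), and
      append \(r\) to \(a'\).
  \end{enumerate}
  At the end, \(a\equiv a'\) and both tuples list all of \(M\). So
  \(a_j\mapsto a'_j\) is an automorphism of \(M\). It fixes \(\Cc(M)\) pointwise, as
  the formulas \(u_j=z\) show. By~(iii), its restriction to \(\Q(M)\) differs from
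  every \(g_\alpha\), a contradiction.
\end{proof}

\subsection{The role of the internality datum}\label{ssc:datum}
Let \(\Delta\) now be a collection of definable subsets of products of \(\Q\) and
\(\Cc\). We denote by \(\Aut_\Delta(\Q/\Cc)(M)\) the group of permutations of
\(\Q(M)\) that preserve \(\Delta\), with \(\Cc(M)\) held fixed. Following~\cite{K},
\((\X,f)\) is a datum \emph{for} \(\Aut_\Delta(\Q/\Cc)\) if, in every model, each
such permutation extends to an automorphism of \((\X,f)\). In that case
proposition~\ref{prp:group} gives
\begin{equation}\label{eq:same}
  G_\Delta(M)=\Aut_\Delta(\Q/\Cc)(M)\qquad\text{for all }M,
\end{equation}
and the right side does not involve the datum. Without this compatibility, the group
may depend on the datum.

\begin{example}\label{xpl:depends}
  In the theory of algebraically closed fields, let \(\Q\) and \(\Cc\) be two copies
  of the field, so that \(\Cc\) is stably embedded. Let \(\Delta\) consist of the
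  graph of addition \(\Cc\times\Q\to\Q\). If \(\X\) is a third copy and
  \(f(q,x)=q-x\), then \(G_\Delta\) is the group of translations. If \(\X\) is a
  point and \(f(q,x)=q\), then \(G_\Delta\) is trivial.
\end{example}

\subsubsection{Data built from \(\Delta\)}
Let \(M_\Delta\) be the structure with sorts \(\Q(M)\) and \(\Cc(M)\), whose
relations are the sets in \(\Delta\) and all definable subsets of powers of \(\Cc\).
Let \(T_\Delta\) be the common theory of these structures. If \(\Cc\) is stably
embedded in \(T\), then it is so in \(T_\Delta\), since each \(\psi\)
in~\eqref{eq:SE} is a relation of \(T_\Delta\). The group
\(\Aut_\Delta(\Q/\Cc)(M)\) is the group of all automorphisms of \(M_\Delta\) over
\(\Cc(M)\). Hence every datum defined in \(T_\Delta^{eq}\) is a datum for
\(\Aut_\Delta(\Q/\Cc)\).

\begin{cor}\label{cor:reduct}
  Assume that \(\Cc\) is stably embedded in \(T_\Delta\). If there is a datum for
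  \(\Aut_\Delta(\Q/\Cc)\) in \(T\), then there is one in \(T_\Delta^{eq}\).
\end{cor}
\begin{proof}
  By freeness, \(|\Aut_\Delta(\Q/\Cc)(M)|\le|\X(M)|\) for every model \(M\). In each
  completion of \(T\), take a saturated model \(M\), or the substitute provided by
  appendix~\ref{sec:app}. Proposition~\ref{prp:diagonal}, applied to \(M_\Delta\),
  gives a finite set of \(T_\Delta\)-formulas separating \(\Q\) in that completion.
  By compactness, finitely many of these sets suffice for all completions. Their
  union separates \(\Q\) in every model of \(T_\Delta\), and lemma~\ref{lem:sep}
  applies.
\end{proof}

\subsubsection{The full group}
Given any datum, let \(\Gfull\) be the group of proposition~\ref{prp:group} for the
collection of all definable subsets of products of \(\Q\), \(\X\) and \(\Cc\). For
this group no compatibility is needed.

\begin{prop}\label{prp:full}
  Assume that \(\Cc\) is stably embedded in \(T\).
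  \begin{enumerate}[a.]
    \item \(\Gfull\) is the same for all internality data.
    \item If \(M\) is saturated, then \(\Gfull(M)\) is the group induced on
      \(\Q(M)\) by \(\Aut(M/\Cc(M))\).
  \end{enumerate}
\end{prop}
\begin{proof}
  Let \(\tau\in\Gfull(M)\), for a datum \((\X,f)\), and fix \(x\in\X(M)\). Together
  with the identity on \(\Cc(M)\), \(\tau\) is an elementary permutation of
  \(B=\Q(M)\cup\X(M)\cup\Cc(M)\).
  \begin{enumerate}[a.]
    \item
      Let \((\X',f')\) be another datum, and \(x'\in\X'(M)\). The partial map
      \(f'_{x'}\circ f_x^{-1}\) is a relation between sets in \(\Cc^{eq}\), so it is
      definable over \(\Cc(M)\). Hence \(f'_{x'}\), and with it \(x'\), is definable
      over \(B\). The extension of \(\tau\) to an elementary permutation of the
      definable closure of \(B\) thus permutes \(\X'(M)\), and fixes
      \(\Cc^{eq}(M)\). So \(\tau\) lies in the full group of \((\X',f')\). The other
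      inclusion is symmetric.
    \item
      We have \(x\equiv\tau x\). Moves (i) and (ii) in the proof of
      proposition~\ref{prp:diagonal}, started from this pair, produce
      \(\sigma\in\Aut(M/\Cc(M))\) with \(\sigma x=\tau x\). By freeness, \(\sigma\)
      and \(\tau\) agree on \(\Q(M)\). The other inclusion is clear.\qedhere
  \end{enumerate}
\end{proof}

\subsection{Summary}\label{ssc:summary}
We can now state Kamensky's theorem, with its parts numbered as in~\cite{K}.

\begin{thm}\label{thm:main}
  Let \(\Q\) and \(\Cc\) be definable sets in a theory \(T\).
  \begin{enumerate}
    \item
      Let \((\X,f)\) be an internality datum for \(\Q\) over \(\Cc\).
      \begin{enumerate}
        \item
          Each collection \(\Delta\) of definable sets determines an
          \(\omega\)-group \(G_\Delta\), acting definably on \(\Q\) and \(\X\). In
          every model, its points are exactly the automorphisms of \((\X,f)\) that
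          preserve \(\Delta\), all other sorts being held fixed. It is the
          intersection of the definable groups \(G_{\Delta_0}\), over finite
          \(\Delta_0\subseteq\Delta\).
        \item
          Every \(\omega\)-group acting faithfully on \(\Q\) is some \(G_\Delta\),
          for a suitable datum.
      \end{enumerate}
    \item
      Let \(\Cc\) be stably embedded, and let \(\Delta\) consist of definable
      subsets of products of \(\Q\) and \(\Cc\). Then \(G_\Delta\) is the same for
      all internality data for \(\Aut_\Delta(\Q/\Cc)\), and if such a datum exists,
      one exists in \(T_\Delta^{eq}\). The group \(\Gfull\) is the same for all
      internality data.
    \item
      Let \(\Cc\) be stably embedded and \(M\) saturated. Let \(G\) be the
      automorphism group of \(\Q(M)\) over \(\Cc(M)\), in either sense: the group
      \(\Aut_\Delta(\Q/\Cc)(M)\), for any \(\Delta\) as in~(2), or the group induced
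      by \(\Aut(M/\Cc(M))\). Assume that \(|G|\le|M|\). Then, in \(\Th(M)\), the set
      \(\Q\) is internal to \(\Cc\) by a datum that \(G\) preserves, and \(G\) is
      the group of \(M\)-points of an \(\omega\)-group.
  \end{enumerate}
\end{thm}
\begin{proof}
  \mbox{}
  \begin{enumerate}
    \item
      See propositions~\ref{prp:group} and~\ref{prp:converse}.
    \item
      Combine~\eqref{eq:same}, corollary~\ref{cor:reduct} and
      proposition~\ref{prp:full}a.
    \item
      Replace \(T\) by \(\Th(M)\), and let \(\kappa=|M|+\aleph_0\). In the first
      case, \(M_\Delta\) is \(\kappa\)-saturated and has at most \(\kappa\)
      elements. Proposition~\ref{prp:diagonal} and lemma~\ref{lem:sep} give a datum
      in \(T_\Delta^{eq}\). It is a datum for \(\Aut_\Delta(\Q/\Cc)\), so
      \(G=G_\Delta(M)\) by~\eqref{eq:same}. In the second case, apply the same two
      results to \(M\) itself. The datum obtained is preserved by
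      \(\Aut(M/\Cc(M))\), and \(G=\Gfull(M)\) by
      proposition~\ref{prp:full}b.\qedhere
  \end{enumerate}
\end{proof}

\appendix
\section{Special models}\label{sec:app}
In part~(3) a saturated model is given. In corollary~\ref{cor:reduct} it is not, and
its existence cannot in general be proved in ZFC. The standard remedy is to use a
special model. We need the following fact~\cite[Lemma~5.1.4]{CK}: if \(\lambda\) is
infinite and at least the size of the language, then every structure of size at most
\(2^\lambda\) has a \(\lambda^+\)-saturated elementary extension of size at most
\(2^\lambda\).

Take such a \(\lambda_0\), and put \(\lambda_{n+1}=2^{\lambda_n}\) and
\(\kappa=\sup_n\lambda_n\). Each completion of \(T\) then has an elementary chain of
models \(M_0\preceq M_1\preceq\cdots\), where \(M_n\) is \(\lambda_n^+\)-saturated
and has size at most \(\lambda_{n+1}\). Its union \(M\) has at most \(\kappa\)
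elements.

Proposition~\ref{prp:diagonal} holds for this \(M\) and \(\kappa\). Indeed, list
\(M\) by placing elements of \(M_0\) in the positions below \(\lambda_0\), and all of
\(M_n\) in the positions \(\lambda_n\le\alpha<\lambda_{n+1}\). Carry out step
\(\alpha\) of the proof inside \(M_n\), for the least \(n\) with
\(\alpha<\lambda_n\). This is possible because \(m_\alpha\) and the tuples built so
far lie in \(M_n\), and the tuples have length less than \(\lambda_n\). Both
\(\equiv\) and separation are expressed by formulas, so they mean the same in
\(M_n\) as in \(M\). The same argument applies to \(M_\Delta\), which is the union of
the elementary chain \((M_n)_\Delta\).

\end{document}
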